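\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smb}{\operatorname{smb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Eigenvalues and small ball constants of self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covariance operators of self-similar Gaussian processes which have the diagonal singularity of fractional Brownian motion, such as the sub-fractional and the bifractional Brownian motion. We determine the second term in the asymptotics of their eigenvalues by computing the index of an operator of Toeplitz plus Hankel type. We also obtain the $L^2$-small ball asymptotics with an explicit constant factor.
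\end{abstract}
{\bf Keywords:} self-similar Gaussian processes, eigenvalue asymptotics, small ball probabilities, Mellin convolutions, Fredholm index \\
{\bf 2020 AMS-MSC:} Primary: 60G15, 47B35, secondary: 60G18, 60G22, 47A53

\section{Introduction}
Fix $0<H<1$, and put $r:=2H+1$ and $c_H:=(2\Gamma(r)\sin\pi H)^{-1}$. We write $L^2$ for $L^2(0,1)$ and $\tilde u(s):=\int_0^\infty u(x)x^{s-1}dx$ for the Mellin transform. The Wiener--Hopf operator $W(f)$ is the compression of the Fourier multiplier $f$ to $L^2(0,\infty)$. Further, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, and $A\lesssim B$ means that $A\le CB$ with a constant $C$ independent of the running variables.

A real symmetric kernel on $(0,\infty)^2$ which is homogeneous of degree $2H$ has the form $R(x,y)=(xy)^H\rho(\log(x/y))$ with an even function $\rho$. We call $R$ {\em admissible} if
\begin{itemize}
\item[(A1)] $R(x,y)+c_H|x-y|^{2H}$ is infinitely differentiable on $(0,\infty)^2$,
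\item[(A2)] there is an $\varepsilon>0$ such that $\rho^{(k)}(t)=O(e^{-\varepsilon t})$ as $t\to\infty$ for every $k\ge0$,
\item[(A3)] the {\em spectral density} $f(\xi):=\int_\sR\rho(t)e^{-i\xi t}dt$ is strictly positive on $\sR$.
\end{itemize}
The value of $c_H$ in (A1) is only a normalization. An admissible kernel is the covariance of a centered $H$-self-similar Gaussian process $X$. Let $K$ denote the integral operator on $L^2$ with kernel $R$. The unitary substitution $(U\varphi)(t):=e^{-t/2}\varphi(e^{-t})$ gives
\begin{equation}\label{lamperti}
UKU^*=E\,W(f)\,E,
\end{equation}
where $E$ is multiplication by $e^{-rt/2}$. Thus $K$ is a positive injective trace class operator. We denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\dots$

Up to constant factors, the class of admissible kernels contains the covariances
\begin{align*}
R_B&:=c_H\big(x^{2H}+y^{2H}-|x-y|^{2H}\big),\\
R_{\cos}&:=c_H\big(2x^{2H}+2y^{2H}-(x+y)^{2H}-|x-y|^{2H}\big),\\
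R_{\alpha,\tau}&:=c_H\big((x^{2\alpha}+y^{2\alpha})^\tau-|x-y|^{2H}\big),\qquad 0<\alpha\le1,\ 0<\tau<1,\ H=\alpha\tau,
\end{align*}
of the fractional, the sub-fractional \cite{BGT} and the bifractional \cite{HV} Brownian motion. Our aim is to find, for every admissible kernel, the second term in the asymptotics of $\lambda_n$ and the exact asymptotics of ${\mathbb P}(\|X\|_{L^2}\le\varepsilon)$ as $\varepsilon\to0$.

Let us recall what is known. The leading term $\lambda_n\sim(\pi n)^{-r}$ belongs to the Birman--Solomyak theory \cite{BS}; for fractional Brownian motion see \cite{Bro,LP,NN}. It determines only the logarithm of the small ball probability. The second term for fractional Brownian motion was found by Chigansky and Kleptsyna \cite{CK1}, who reduce the eigenvalue equation to a Riemann--Hilbert problem. Their method has been extended to the Riemann--Liouville process and to several processes derived from fractional Brownian motion; see \cite{CK2,Naz} and the survey \cite{NP}. It relies on a reduction to a difference kernel, which a general self-similar covariance does not admit. We are not aware of a second order result for the sub-fractional or the bifractional Brownian motion. Moreover, the constant factor in the small ball asymptotics of \cite{CK1} involves a product over all eigenvalues, and we know of no evaluation of it for $H\neq1/2$.

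Approximate eigenfunctions on an interval can be glued together from eigenfunctions on two half-lines. This was done for the fractional Laplacian in \cite{Kwa} and for the sloshing problem in \cite{LPPS}; see also \cite{GMW} for the Steklov problem on polygons. The main difficulty is to show that no eigenvalue is missed and that the numbering is correct.

We resolve this difficulty by the idea behind the index formula of Roch and Silbermann \cite{RS} for Toeplitz plus Hankel operators. They separate the two fixed points of the flip from the rest of the circle and attach a scalar Mellin symbol to each of them. The index is then the winding number of a curve made up of a contribution of the half circle and of these two Mellin arcs. In our problem the endpoints $0$ and $1$ are the fixed points, of an odd and of an even reflection. The operator which takes the Brownian eigenfunctions to the approximate eigenfunctions of $K$ has a symbol of the same structure, and the correct numbering is the one for which its winding number vanishes.

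The eigenvalue formula is proved in Section \ref{s2}. In Section \ref{s3} we find the asymptotics of $\det(I+zK)$ including the constant term, and Section \ref{s4} translates it into small ball asymptotics.

\section{The eigenvalue formula}\label{s2}
We begin with some facts on spectral densities. Put
\[
I(f):=\frac1{2\pi}\int_\sR\log\big(|\xi|^rf(\xi)\big)\,d\xi,\qquad
\psi(x):=\frac1{2\pi}\int_\sR e^{i\xi x}\log f(\xi)\,d\xi\quad(x>0),
\]
the second integral being understood in the sense of distributions. Besides $R_B$ and $R_{\cos}$ we need the kernel $R_{\sin}:=c_H((x+y)^{2H}-|x-y|^{2H})$. For $g\in\{\sin,\cos\}$ let $\tilde g(s):=\Gamma(s)g(\pi s/2)$, and note that $\tilde g(s)\tilde g(1-s)=\pi/2$.

\begin{lemma}\label{l1}
$(a)$ The kernels $R_B$, $R_{\cos}$, $R_{\sin}$ are admissible, with spectral densities
\[
f_B(\xi)=\left|\frac{\Gamma(-H+i\xi)}{\Gamma(1/2+i\xi)}\right|^2,\qquad
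f_g(\xi)=\frac2\pi|\tilde g(-H+i\xi)|^2=f_B(\xi)\Big(1\pm\frac{\cos\pi H}{\cosh\pi\xi}\Big),
\]
where the upper sign belongs to $g=\cos$. Further,
\begin{equation}\label{psiB}
\psi_B(x)=\frac1x\Big(e^{-Hx}+\frac{e^{-(1-H)x}-e^{-x/2}}{1-e^{-x}}\Big),
\end{equation}
\[
I(f_B)=\tfrac12(H-\tfrac12)^2-H,\qquad I(f_{\cos})=I(f_B)-\tfrac12(H^2-\tfrac14),\qquad I(f_{\sin})=-\tfrac r4 .
\]
$(b)$ For every admissible kernel, $\log(f/f_B)$ is holomorphic in a strip around $\sR$ and decays there faster than any power. The function $x\psi(x)$ is smooth on $[0,\infty)$, it decays exponentially together with its derivatives, and $\psi(x)=r/(2x)+I(f)+O(x)$ as $x\to0$.
\end{lemma}
\proof A kernel of the form $\int_0^\infty G(\tau x)G(\tau y)\tau^{-r}d\tau$ has the spectral density $|\tilde G(-H+i\xi)|^2$. The kernels $R_{\sin}$ and $R_{\cos}$ arise from $G=\sqrt{2/\pi}\,\sin$ and $G=\sqrt{2/\pi}\,(\cos-1)$, and $R_B$ is their arithmetic mean. This gives the three densities. Formula (\ref{psiB}) follows from the product expansion of $\Gamma$, since $-\log(\xi^2+a^2)$ has the inverse Fourier transform $e^{-ax}/x$ for $x>0$.

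For admissible $R$, the function $\rho-\rho_B$ is smooth with exponentially decaying derivatives. So $f-f_B$ decays faster than any power in a strip, whereas $f_B\asymp\langle\xi\rangle^{-r}$ there. Together with (\ref{psiB}) this yields $(b)$; note that $\psi(x)-r/(2x)$ is the inverse Fourier transform of the integrable function $\log(|\xi|^rf)$. Now $I(f_B)$ can be read off from (\ref{psiB}). The other two values follow from the identity $\int_\sR\log(1+\cos\pi a/\cosh\pi\xi)\,d\xi=\pi(1/4-a^2)$ with $a=H$ and $a=1-H$. \qed

Here is our first result.
\begin{theo}\label{t1}
Let $R$ be admissible, and put
\begin{equation}\label{theta}
\theta:=\frac r8+\frac1{2\pi r}\int_\sR\log\big(|\xi|^rf(\xi)\big)\,d\xi .
\end{equation}
Then there is a $\delta>0$ such that
\[
\lambda_n=\big(\pi(n-\tfrac12-\theta)\big)^{-r}\big(1+O(n^{-1-\delta})\big)\quad\mbox{as } n\to\infty.
\]
In particular, all but finitely many eigenvalues of $K$ are simple.
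\end{theo}
We first apply it to the examples.
\begin{coro}\label{c1}
$(a)$ For the fractional Brownian motion, $\theta=(H-1/2)^2/r$.\\
$(b)$ For the sub-fractional Brownian motion, $\theta=(H-1/2)(H-3/2)/(2r)$.\\
$(c)$ The bifractional kernel $R_{\alpha,\tau}$ is admissible, and $\theta$ is given by $(\ref{theta})$ with
\[
f(\xi)=f_B(\xi)-\frac{c_H}{2\alpha|\Gamma(-\tau)|}\Big|\Gamma\Big(\frac{-H+i\xi}{2\alpha}\Big)\Big|^2 .
\]
\end{coro}
The value in $(a)$ is that of \cite{CK1}, where the sharper remainder $O(n^{-2})$ is obtained for this case.

\medskip
\proof Assertions $(a)$ and $(b)$ follow from Lemma \ref{l1}. In $(c)$, conditions (A1) and (A2) are evident. The formula for $f$ comes from the Lei--Nualart decomposition \cite{LN},
\[
R_B-R_{\alpha,\tau}=\frac{2\alpha c_H}{|\Gamma(-\tau)|}\int_0^\infty G(ux)G(uy)u^{-r}du,\qquad G(x)=1-e^{-x^{2\alpha}}.
\]
For (A3), put $A=x^{2\alpha}+y^{2\alpha}$ and $Q=A-|x-y|^{2\alpha}$. As in \cite{HV}, the binomial series gives $R_{\alpha,\tau}=\sum_{j\ge1}a_jA^{\tau-j}Q^j$ with $a_j>0$, and $Q$ and $A^{\tau-j}$ are positive definite kernels. The spectral density of the first term is the convolution of a non-zero positive measure with the Fourier transform of $(2\cosh\alpha t)^{\tau-1}$, which is strictly positive. \qed

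The proof of Theorem \ref{t1} uses one result from Fredholm theory. Let $\Lambda$ be the line $\re s=1/2$, compactified by the points $\pm i\infty$. For $a\in C(\Lambda)$, let $M_0(a)$ be the Mellin convolution on $L^2(0,\infty)$ which multiplies $\tilde u$ by $a$, and let $M_1(a)$ be its image on $L^2(-\infty,1)$ under the reflection $x\mapsto1-x$. Fix $\eta_0\in C^\infty(\sR)$ with $\eta_0=1$ on $(-\infty,1/4]$ and $\eta_0=0$ on $[1/3,\infty)$, and put $\eta_1(x):=\eta_0(1-x)$.

We form a closed curve $\Sigma$ from two copies $I_\pm$ of $[0,1]$ and two copies $\Lambda_0$, $\Lambda_1$ of $\Lambda$. The point $\pm i\infty\in\Lambda_0$ is attached to $0\in I_\pm$, and $\mp i\infty\in\Lambda_1$ is attached to $1\in I_\pm$. Let $\cA$ be the $C^*$-algebra on $L^2$ generated by the compact operators, the multiplications by continuous functions, and the singular integral operator $S$ with kernel $1/(\pi(y-x))$. The following theorem of Gohberg and Krupnik (see \cite{GK,RSS}) is the continuous counterpart of the symbol calculus used in \cite{RS}.

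\begin{theo}\label{tGK}
There is a $^*$-homomorphism $\smb:\cA\to C(\Sigma)$, whose kernel consists of the compact operators, with the following properties.\\
$(a)$ The symbol of the multiplication by $v$ is $v$ on $I_\pm$ and $v(j)$ on $\Lambda_j$. The symbol of $S$ is $\mp i$ on $I_\pm$, $\cot\pi s$ on $\Lambda_0$, and $-\cot\pi s$ on $\Lambda_1$.\\
$(b)$ If $a\in C(\Lambda)$ vanishes at $\pm i\infty$, then $\eta_jM_j(a)\eta_j$ belongs to $\cA$. Its symbol is $a$ on $\Lambda_j$ and zero elsewhere.\\
$(c)$ An operator in $\cA$ is Fredholm if and only if its symbol has no zeros. Its index is then the winding number of the symbol, for a suitable orientation of $\Sigma$.
\end{theo}

We now prove Theorem \ref{t1} in five steps. Choose $\delta>0$ such that $3\delta<\min(H,1-H)$, that (A2) holds with $\varepsilon=3\delta$, and that $\log(f/f_{\sin})$ and $\log(f_B/f_{\cos})$ are holomorphic and rapidly decaying in a neighborhood of the strip $|\im\xi|\le3\delta$. Put $\beta:=H+\delta<1$.

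Integrals of $G(y)e^{\pm i\sigma y}$ over unbounded intervals, where $G^{(k)}(y)=O(|y|^{2-k})$ at infinity, are understood as limits of integrals with a smooth cut-off. They converge locally uniformly in $\sigma>0$ and can be integrated by parts without contributions from infinity.

\step{Step 1: The local models.}
We attach the pair $(R,\sin)$ to the endpoint $0$ and the pair $(R_B,\cos)$ to the endpoint $1$. In this step, $(R,g)$ stands for either pair, and $f$ for the density of its kernel. Put $\ell:=\log(f/f_g)$ and
\[
\chi:=\frac1{2r}\int_\sR\ell(\xi)\,d\xi,\qquad
L(s):=\frac1{2r}\int_\sR\ell(\xi)\cot\frac{\pi(s+H-i\xi)}r\,d\xi,\qquad b:=e^L,
\]
at first for $-H<\re s<1+H$. By shifting the path of integration, $L$ extends holomorphically to $-H-3\delta<\re s<1+H+3\delta$. On closed substrips, $L(s)\pm i\chi$ decays faster than any power as $\im s\to\pm\infty$. The Plemelj formula gives $L(s-r)-L(s)=\ell(\xi)$ for $s=1+H+i\xi$. For these $s$ we also have $\tilde g(s-r)/\tilde g(s)=f_g(\xi)$, since $1-s=\overline{s-r}$. Hence
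\begin{equation}\label{diff}
(\tilde gb)(s-r)=f(\xi)\,(\tilde gb)(s)\quad\mbox{for } s=1+H+i\xi .
\end{equation}
The function $\Gamma(s)\big(g(\pi s/2)b(s)-g(\pi s/2+\chi)\big)$ decays rapidly in the extended strip and is holomorphic there, except for at most a simple pole at $0$. Let $q$ be its inverse Mellin transform along $\re s=1/2$. It is real-valued, and by shifting the line to $\re s=-\delta$ and to $\re s=1+\beta+\delta$ we get
\begin{equation}\label{qest}
|x^kq^{(k)}(x)|\lesssim(1+x)^{-1-\beta-\delta}\quad(k\ge0).
\end{equation}
If $g=\cos$, evaluation at $s=1$ gives
\begin{equation}\label{mean}
\int_0^\infty q(x)\,dx=\sin\chi,\quad\mbox{that is,}\quad\int_0^\infty\big(\cos(x+\chi)+q(x)\big)dx=0 .
\end{equation}
We claim that $e(x):=g(x+\chi)+q(x)$ satisfies
\begin{equation}\label{model}
\int_0^\infty R(x,y)e(y)\,dy=e(x)-g(0)b(0)\quad\mbox{for } x>0.
\end{equation}
For $u\in C_c^\infty(0,\infty)$ put $e_u(x):=\int u(\tau)e(\tau x)d\tau$. This function is $O((1+x)^{-1-\beta})$, and its Mellin transform is $(\tilde gb)(s)\tilde u(1-s)$. The Mellin transform of $\int R(x,y)e_u(y)dy$ at $-H+i\xi$ equals $f(\xi)\tilde e_u(1+H+i\xi)$. By (\ref{diff}), this is $(\tilde gb)(s)\tilde v(1-s)$ at $s=-H+i\xi$, where $v(\tau):=\tau^{-r}u(\tau)$. We invert the transform and move the line to $\re s=1/2$. Since $\tilde gb$ has the residue $g(0)b(0)$ at $0$, we obtain
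\[
\int_0^\infty R(x,y)e_u(y)\,dy=\int u(\tau)\tau^{-r}\big(e(\tau x)-g(0)b(0)\big)d\tau .
\]
As $u$ is arbitrary and $R$ is homogeneous, (\ref{model}) follows.

From now on, the objects which belong to the endpoint $j\in\{0,1\}$ carry the index $j$. By Lemma \ref{l1},
\begin{equation}\label{phases}
\chi_0=\frac\pi rI(f)+\frac\pi4,\qquad\chi_1=\frac{\pi(r-2)}8,\qquad\mbox{so that}\quad\chi_0+\chi_1=\pi\theta .
\end{equation}

\step{Step 2: Quasimodes.}
Put $\sigma_m:=\pi(m-1/2-\theta)$ and $\kappa_m:=\sigma_m^{-r}$. We consider only those $m$ with $\sigma_m\ge1$, and often omit the index. By (\ref{phases}),
\[
w(x):=\sin(\sigma x+\chi_0)=(-1)^{m-1}\cos(\sigma(1-x)+\chi_1).
\]
Let $u_0(x):=q_0(\sigma x)$ for $x>0$ and $u_1(x):=(-1)^{m-1}q_1(\sigma(1-x))$ for $x<1$, both extended by zero. Our quasimodes are
\[
\varphi_m:=\sqrt2\,(w+\eta_0u_0+\eta_1u_1)\quad\mbox{on }(0,1).
\]
Clearly $\|\varphi_m\|\to1$. Let $\cR$ be the space of all $G\in C^2(0,1]$ with
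\[
\|G\|_\cR:=\max_{k\le2}\,\sup_x\,x^{k-\beta}|G^{(k)}(x)|<\infty .
\]
We show that
\begin{equation}\label{pair}
|(G,\varphi_m)|\lesssim\sigma_m^{-1-\beta}\|G\|_\cR .
\end{equation}
Let $\|G\|_\cR=1$. The integral of $Gw$ over $(0,1/\sigma)$ and, by (\ref{qest}), the integral of $G\eta_0u_0$ are $O(\sigma^{-1-\beta})$. Two integrations by parts give
\[
\int_{1/\sigma}^1Gw\,dx=-G(1)\frac{\cos(\sigma+\chi_0)}\sigma+O(\sigma^{-1-\beta}).
\]
Since $|G(x)\eta_1(x)-G(1)|\lesssim(1-x)^\beta$ for all $x<1$, (\ref{qest}) and (\ref{mean}) yield
\begin{equation}\label{u1}
\int G\eta_1u_1\,dx=G(1)\frac{(-1)^{m-1}\sin\chi_1}\sigma+O(\sigma^{-1-\beta}).
\end{equation}
The two main terms cancel, because $\cos(\sigma+\chi_0)=(-1)^{m-1}\sin\chi_1$. This proves (\ref{pair}).

The same cancellation occurs for $\Theta:=\eta_1u_1-1_{(1,\infty)}w$, which is supported in $[2/3,\infty)$. Indeed, (\ref{u1}) and integration by parts on $(1,\infty)$ show that
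\begin{equation}\label{Theta}
\int G\,\Theta\,dy=O(\sigma^{-1-\beta})\quad\mbox{if}\quad|G^{(k)}(y)|\lesssim y^{2-k}\ \mbox{ for } y\ge2/3,\ k\le4 .
\end{equation}

\step{Step 3: The residual.}
We claim that
\begin{equation}\label{res}
\|(K-\kappa_m)\varphi_m\|_\cR\lesssim\sigma_m^{-1-\beta}.
\end{equation}
Let $K_\infty$ be the integral operator with kernel $R$ on $(0,\infty)$, and put $v_j:=(1-\eta_j)u_j$. The extension of $\varphi_m/\sqrt2$ by zero to $(0,\infty)$ is $(w+u_0)-v_0+\Theta$. Since $K_\infty(w+u_0)=\kappa(w+u_0)$ by (\ref{model}), we have
\[
(K-\kappa)\varphi_m/\sqrt2=-(K_\infty-\kappa)v_0+\big(K_\infty\Theta-\kappa\eta_1u_1\big)\quad\mbox{on }(0,1).
\]
In logarithmic variables, $x^{-H}K_\infty v_0$ is the convolution of $\rho$ with $y^{1+H}v_0(y)$. The latter function is supported in $y\ge1/4$, and all its logarithmic derivatives are $O(\sigma^{-1-\beta})$. By (A2), the first summand therefore satisfies (\ref{res}).

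For $x\le3/5$ we have $\eta_1(x)=0$, and (\ref{Theta}) applies uniformly to the functions $G(y)=x^{k-\beta}\partial_x^kR(x,y)$, $k\le2$. This settles the second summand on $(0,3/5]$. It remains to bound its first two derivatives on $[1/2,1]$.

By (A1) and (\ref{Theta}), we may replace $R(x,y)$ there by $-c_H|x-y|^{2H}$. Put $D(x,y):=c_H(|1-y|^{2H}-|x-y|^{2H})$, and write $\equiv$ for equality up to a term independent of $x$. For $x<1$,
\[
\int_{-\infty}^1D(x,y)(w+u_1)(y)\,dy\equiv\kappa(w+u_1)(x),\qquad\int_\sR D(x,y)w(y)\,dy\equiv\kappa w(x).
\]
The first relation is (\ref{model}) at the endpoint $1$; the term $(1-x)^{2H}$ of the kernel drops out by (\ref{mean}). The second one holds since $-c_H|x|^{2H}$ has the Fourier transform $|\xi|^{-r}$. Subtracting them we get
\[
\int D(x,y)\Theta(y)\,dy-\kappa\eta_1u_1(x)\equiv\kappa v_1(x)-\int D(x,y)v_1(y)\,dy .
\]
The function $v_1$ is smooth on $\sR$, and $|v_1^{(k)}(y)|\lesssim\sigma^{-1-\beta}\langle y\rangle^{-1-\beta-k}$. For $k=1,2$, the $k$th derivative of the right-hand side is $\kappa v_1^{(k)}(x)+c_H\int|x-y|^{2H}v_1^{(k)}(y)dy$. This is $O(\sigma^{-1-\beta})$ because $2H<1+\beta$. So (\ref{res}) is proved.

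\step{Step 4: The index.}
Let $\nu_m:=\pi(m-1/2)$. The functions $s_m:=\sqrt2\sin\nu_mx$, $m\ge1$, form an orthonormal basis of $L^2$. We show that $s_m\mapsto\varphi_m$ defines a Fredholm operator of index zero. (The finitely many undefined $\varphi_m$ may be put equal to zero.)

Let $Z$ be the unitary operator which sends $s_m$ to $\sqrt2\cos\nu_mx$. It has the Toeplitz plus Hankel kernel
\[
\frac1{2\sin\frac\pi2(y-x)}+\frac1{2\sin\frac\pi2(y+x)}=\frac1\pi\Big(\frac1{y-x}+\frac1{x+y}+\frac1{2-x-y}\Big)+O(1).
\]
The kernel $1/(\pi(x+y))$ has the Mellin symbol $1/\sin\pi s$. By Theorem \ref{tGK}, $Z$ belongs to $\cA$, and its symbol is $\mp i$ on $I_\pm$, $\cot(\pi s/2)$ on $\Lambda_0$, and $\tan(\pi s/2)$ on $\Lambda_1$.

Put $\omega(x):=\chi_0-(\chi_0+\chi_1)x$ and $d_j:=\tilde q_j/\tilde g_j$, that is,
\[
d_0=b_0-\cos\chi_0-\sin\chi_0\cot\frac{\pi s}2,\qquad d_1=b_1-\cos\chi_1+\sin\chi_1\tan\frac{\pi s}2 .
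\]
These functions vanish at $\pm i\infty$. We consider
\[
\Phi:=\cos\omega+(\sin\omega)Z+\eta_0M_0(d_0)\eta_0+\eta_1M_1(d_1)\eta_1\in\cA .
\]
The first two terms send $s_m$ to $\sqrt2\,w$. For the other two, write $\eta_0(|x|)=\int_\sR h(\tau)e^{i\tau x}d\tau$ with an even Schwartz function $h$ of integral $1$. Then $\eta_0(x)g_j(\nu x)=\int h(\tau-\nu)g_j(\tau x)d\tau$ for $x>0$. Comparison of Mellin transforms shows that $M_0(d_j)$ takes this function to $\int h(\tau-\nu)q_j(\tau x)d\tau$, where $q_j$ is extended to $\sR$ with the parity of $g_j$. For $\nu=\nu_m$, the last integral is $q_j(\sigma_mx)+O(1/m)$ uniformly in $x$, by (\ref{qest}). Since $s_m=(-1)^{m-1}\sqrt2\cos\nu_m(1-x)$, we conclude that $\|\Phi s_m-\varphi_m\|=O(1/m)$. So our operator is a Hilbert--Schmidt perturbation of $\Phi$.

The symbol of $\Phi$ equals $e^{\mp i\omega}$ on $I_\pm$ and $b_j=e^{L_j}$ on $\Lambda_j$. We have $L_0(\pm i\infty)=\mp i\omega(0)$ and $L_1(\mp i\infty)=\mp i\omega(1)$. Thus the symbol has a continuous logarithm on $\Sigma$, and $\Phi$ is Fredholm with index zero by Theorem \ref{tGK} $(c)$.

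\step{Step 5: Counting the eigenvalues.}
By Step 4, for large $N$ the $\varphi_m$ with $m>N$ form a Riesz basis of a subspace of codimension $N$. We redefine $\varphi_1,\dots,\varphi_N$ as real functions in $C_c^\infty(0,1)$ such that $(\varphi_m)_{m\ge1}$ is a Riesz basis of $L^2$, and choose any $\kappa_1>\dots>\kappa_N>\kappa_{N+1}$. The operator $K$ maps $C_c^\infty(0,1)$ into $\cR$, by the argument used for $v_0$. So (\ref{pair}) and (\ref{res}) give
\[
t_{mk}:=((K-\kappa_m)\varphi_m,\varphi_k)=O(n_mn_k),\qquad n_m:=m^{-1-\beta},
\]
for all $m$ and $k$. The Gram matrix $G_{mk}:=(\varphi_m,\varphi_k)$ is invertible on $l^2$, and $G_{mm}\to1$. By the symmetry of $K$, we have $(\kappa_m-\kappa_k)G_{mk}=t_{km}-t_{mk}$. Hence, for $m\ne k$,
\[
|G_{mk}|\lesssim N_{mk}:=(mk)^{-1/2-\delta}\Big(\frac{\min(m,k)}{\max(m,k)}\Big)^{r/2}\,\frac{\max(m,k)}{|m-k|}.
\]
Put $N_{mm}:=0$. The matrices $(N_{mk})$ and $((k/m)^{r/2}N_{mk})$ are compact on $l^2$. Indeed, their parts with $k/m\notin[1/2,2]$ are Hilbert--Schmidt, and the other parts have row and column sums $O(m^{-2\delta}\log(m+1))$.

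Call $\mu\ge0$ {\em regular} if $|\mu-\kappa_m|\ge\kappa_mm^{-1-\delta}$ for all $m$. For regular $\mu$, put $D_m:=|\kappa_m-\mu|^{1/2}$ and define the symmetric matrix $T(\mu)$ by
\[
\frac{((K-\mu)\varphi_m,\varphi_k)}{D_mD_k}=\operatorname{sgn}(\kappa_m-\mu)\,\delta_{mk}+T_{mk}(\mu).
\]
The numerator is $(\kappa_m-\mu)G_{mk}+t_{mk}$, and by symmetry we may assume $D_m\le D_k$. Thus
\[
|T_{mk}(\mu)|\lesssim\frac{n_mn_k}{D_mD_k}+N_{mk}+|G_{mm}-1|\,\delta_{mk}.
\]
Let $M$ be the number of $\kappa_m$ exceeding $\mu$, and consider $\sum_{m>J}n_m^2/D_m^2$. The terms with $\kappa_m\notin[\mu/2,2\mu]$ are $O(m^{-1-2\delta})$. The others have $m\asymp M$ and contribute $O(M^{-2\delta}(\log M+M^\delta))$. So the sum is $O(J^{-\delta})$, uniformly in $\mu$. Consequently, $T(0)$ is compact, and the entrywise convergence $T(\mu)\to T(0)$ as $\mu\to0$ through regular values is convergence in norm.

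Next we show that $I+T(0)$ is positive definite. It is the Gram matrix of the vectors $\kappa_m^{-1/2}K^{1/2}\varphi_m$, so it suffices to prove its injectivity. If $u\in\cR$, then $e^{Ht}u(e^{-t})$ lies in the Sobolev space $H^2(0,\infty)$. Since $f\gtrsim\langle\xi\rangle^{-4}$, (\ref{lamperti}) gives $|(u,v)|^2\lesssim(Kv,v)$ for all $v\in L^2$. Hence $\cR$ is contained in the range of $K^{1/2}$, and by (\ref{res}) this range contains every $\varphi_k$. Now let $c\in l^2$ and $\sum c_m\kappa_m^{-1/2}K^{1/2}\varphi_m=0$. Pairing with $K^{-1/2}\varphi_k$ we get $\widehat Gc=0$, where $\widehat G_{km}:=(\kappa_k/\kappa_m)^{1/2}G_{km}$. The operator $\widehat G-I$ is compact. The range of $\widehat G$ contains the dense set $(\operatorname{diag}\kappa_m^{1/2})\,l^2$, because $G$ is invertible. Thus $\widehat G$ is injective, and $c=0$.

It follows that, for small regular $\mu>0$, the form of $K-\mu$ is positive definite on the span of $\varphi_1,\dots,\varphi_M$. It is non-positive on the closed span of the other $\varphi_m$, which has codimension $M$. So $K$ has exactly $M$ eigenvalues greater than $\mu$. For large $n$, the numbers $\mu=\kappa_n(1\pm2n^{-1-\delta})$ are regular, and $\lambda_n$ lies between them. Theorem \ref{t1} is proved. \qed

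\section{The Fredholm determinant}\label{s3}
We now turn to $\det(I+zK)$ for large $z>0$. It will be convenient to vary the density and the weight in (\ref{lamperti}) independently.

Let $\cF$ be the set of all positive even functions $f$ such that $|\xi|^rf(\xi)\to1$ at infinity and
\[
(\log f)'(\xi)=-2\int_0^\infty x\psi(x)\sin\xi x\,dx,
\]
where $x\psi(x)$ is smooth on $[0,\infty)$, equals $r/2$ at $0$, and decays exponentially together with its derivatives. For $f\in\cF$ we have $\log(|\xi|^rf)=O(\xi^{-2})$ at infinity and $\psi(x)=r/(2x)+I(f)+O(x)$ at $0$. By Lemma \ref{l1}, $\cF$ contains all admissible densities. For $p>0$, let $E_p$ be multiplication by $e^{-pt/2}$, and put
\[
F(z;f,p):=\log\det(I+zE_pW(f)E_p).
\]
We need three lemmas. The first one is a commutator argument in the spirit of Widom's proof \cite{Wid} of the strong Szeg\H o theorem. The weight which occurs in it has a discrete analogue in the partition function of the periodic Schur process \cite{Bor}.

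\begin{lemma}\label{lshift}
Let $f_0,f_1\in\cF$ and $I(f_0)=I(f_1)$. Then
\[
\lim_{z\to\infty}\big(F(z;f_1,r)-F(z;f_0,r)\big)=\int_0^\infty\frac{x(\psi_1(x)^2-\psi_0(x)^2)}{1-e^{-rx}}\,dx .
\]
\end{lemma}
\proof For $\tau\in[0,1]$ put $f_\tau:=f_0^{1-\tau}f_1^\tau$ and $\psi_\tau:=(1-\tau)\psi_0+\tau\psi_1$. Define $h=h_\tau$ by
\[
h'(\zeta)/h(\zeta)=-\int_0^\infty x\psi_\tau(x)e^{-\zeta x}dx,\qquad\zeta^{r/2}h(\zeta)\to1\mbox{ as }\zeta\to\infty .
\]
This function is holomorphic and zero-free in a half plane $\re\zeta>-\varepsilon$, and $|h(i\xi)|^2=f_\tau(\xi)$. It is the Laplace transform of a real function $k$ with $e^{\varepsilon t/2}k\in L^2(0,\infty)$, and $tk=k*(x\psi_\tau)$. Let $A$ be the Volterra convolution with $k$ on $L^2(0,\infty)$, and put $V:=AE$. Then $V$ is Hilbert--Schmidt, $V^*V=EW(f_\tau)E$, and $V^*$ is injective since $h$ is outer. Hence, with $Y:=z(I+zV^*V)^{-1}$, the positive contractions $P_z:=VYV^*$ tend strongly to $I$ as $z\to\infty$.

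The function $\nu:=(\psi_1-\psi_0)/(1-e^{-rx})$ is smooth on $[0,\infty)$, because $I(f_0)=I(f_1)$, and its derivatives decay exponentially. Let $N_j$ be the Volterra convolution with $e^{-jrx/2}\nu(x)$, $j=0,1,2$. Then $EN_j=N_{j+1}E$ and $\partial_\tau V=(N_0-N_2)V$. So
\[
\partial_\tau F(z;f_\tau,r)=2\tr\big((N_0-N_2)P_z\big).
\]

Write $\mathsf H_u$ for the Hankel operator with kernel $u(t+t')$. Then $A^*N_0-N_0A^*=\mathsf H_\nu\mathsf H_k$. Extend $\nu$ to a Schwartz function on $\sR$ and apply the Fourier multiplier $1/\overline{h(i\xi)}$. The result is a Schwartz function whose restriction $\nu^\sharp$ to $(0,\infty)$ satisfies $A^*\nu^\sharp=\nu$. Thus $A^*N_0-N_0A^*=A^*T$ with $T:=\mathsf H_{\nu^\sharp}\mathsf H_k$. This is a product of two Hilbert--Schmidt operators, with norms bounded in $\tau$, and
\[
\tr T=\int_0^\infty t\nu^\sharp k\,dt=\int_0^\infty(A^*\nu^\sharp)\,x\psi_\tau\,dx=\int_0^\infty x\nu\psi_\tau\,dx .
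\]
Now $N_2V=VN_1$ and $N_1V^*=V^*(N_0-T)$, and $Y$ commutes with $V^*V$. Therefore
\[
\tr(N_2P_z)=\tr(N_1V^*VY)=\tr\big((N_0-T)P_z\big).
\]
So $\partial_\tau F=2\tr(TP_z)$, which tends boundedly to $2\tr T$. Integration over $\tau$ gives the assertion. \qed

For small $p$ the weight varies slowly, and $F$ should be close to a volume term plus one half of the Kac--Akhiezer constant. To make this precise, let $\psi_z$ be the inverse Fourier transform of $\log(1+zf)$, and put
\[
B(z;f,p):=\frac1p\int_0^z\psi_u(0)\,\frac{du}u+\frac12\int_0^\infty x\psi_z(x)^2dx .
\]
We need the comparison only for the densities $f^a(\xi):=\langle\xi\rangle^{-r}\exp(2a/(1+\xi^2))$ with real $a$. They belong to $\cF$, with $\psi^a(x)=(r/(2x)+a)e^{-x}$.

\begin{lemma}\label{lslow}
For every $a_0>0$ there are $C,\varepsilon>0$ such that $|F(z;f^a,p)-B(z;f^a,p)|\le Cp$ for all $z>0$, $|a|\le a_0$ and $0<p\le2\varepsilon$.
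\end{lemma}
\proof Write $f=f^a$. For real $y\in L^2(0,\infty)$ with Laplace transform $\hat y$, put
\[
Q_p(y):=\int_0^\infty e^{pt}y^2dt+\frac z{2\pi}\int_\sR f(\xi)|1-\hat y(i\xi)|^2d\xi .
\]
The compression of $E_pW(f)E_p$ to $(t_0,\infty)$ is unitarily equivalent to $e^{-pt_0}E_pW(f)E_p$. The logarithmic derivative of a Fredholm determinant with respect to the left endpoint is minus the value of the resolvent kernel at this endpoint. Completing the square shows that this value is $\min Q_p$. Hence
\[
pz\,\partial_zF=\min Q_p .
\]
For $p=0$, the minimum is $\psi_z(0)$, and it is attained at the Wiener filter $y_0$ \cite{YJ}, which is given by
\[
\hat y_0=1-1/\Psi,\qquad\Psi(\zeta):=\exp\int_0^\infty\psi_z(x)e^{-\zeta x}dx,\qquad|\Psi(i\xi)|^2=1+zf(\xi).
\]
Put $m_1:=\int ty_0^2\,dt$ and $m_2:=\int t^2e^{2\varepsilon t}y_0^2\,dt$. We have $Q_p(y_0)\le\psi_z(0)+pm_1+p^2m_2$. On the other hand, $e^{pt}\ge1+pt$ gives for every $y$
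\[
Q_p(y)\ge\psi_z(0)+\|y-y_0\|^2+pm_1+2p(ty_0,y-y_0)\ge\psi_z(0)+pm_1-p^2m_2 .
\]
By Parseval's identity, with all functions taken at $i\xi$,
\[
m_1=-\frac1{2\pi}\int\frac{\Psi'}{\Psi^2}\Big(1-\frac1{\overline\Psi}\Big)d\xi,\qquad
\frac z2\,\partial_z\int_0^\infty x\psi_z^2\,dx=-\frac1{2\pi}\int\frac{\Psi'}\Psi\Big(1-\frac1{|\Psi|^2}\Big)d\xi .
\]
These two numbers coincide, since the product of the Hardy class functions $\Psi'/\Psi$ and $1-1/\Psi$ has integral zero. Both $F$ and $B$ tend to $0$ as $z\to0$. So $|F-B|\le p\int_0^\infty m_2\,dz/z$, and it remains to bound $m_2$.

Choose $\varepsilon$ so small that $\re f>0$, $|f|\asymp\langle\xi\rangle^{-r}$ and $|f'/f|\lesssim\langle\xi\rangle^{-1}$ for $|\im\xi|\le2\varepsilon$, uniformly in $a$. Then $|(\log(1+zf))'|\lesssim\min(1,z)\langle\xi\rangle^{-1}$ in this strip. On each line $\re\zeta=c\in[-2\varepsilon,0]$, the function $\Psi'/\Psi$ is a Riesz projection of this derivative, up to a unimodular constant. The Riesz projection is bounded on $L^2$ with the weight $\langle\xi\rangle^{1/2}$, whence
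\[
\int_\sR|(\Psi'/\Psi)(c+i\xi)|^2\langle\xi\rangle^{1/2}d\xi\lesssim\min(1,z^2).
\]
The case $c=-2\varepsilon$ shows that $\Psi'/\Psi$ is uniformly bounded for $\re\zeta\ge-\varepsilon$. Thus
\[
|\Psi(-\varepsilon+i\xi)|^{-2}\lesssim(1+zf(\xi))^{-1}\lesssim\min(1,z^{-1/(2r)}\langle\xi\rangle^{1/2}).
\]
Since $2\pi m_2=\int|(\Psi'/\Psi^2)(-\varepsilon+i\xi)|^2d\xi$, we obtain $m_2\lesssim\min(z^2,z^{-1/(2r)})$. \qed

If $u(x)=u_2x^{-2}+u_1x^{-1}+O(1)$ as $x\to0$, we write $\fp\int_0^\infty u\,dx$ for the limit of $\int_X^\infty u\,dx-u_2/X+u_1\log X$ as $X\to0$. With Euler's constant $\gamma$ and with $\theta$ as in (\ref{theta}), define
\begin{equation}\label{const}
C(f):=\gamma r\theta+\fp\int_0^\infty\Big(\frac{x\,\psi(x)^2}{1-e^{-rx}}+\frac{\tanh(\pi x/2)}{4x\sinh^2(\pi x/r)}\Big)dx .
\end{equation}
We also put $\Delta(x):=(1-e^{-x})^{-1}-x^{-1}-1/2$, so that $0\le\Delta(x)\le x/12$.

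\begin{lemma}\label{lB}
For $f\in\cF$ and $z\to\infty$,
\[
B(z;f,r)=\frac{z^{1/r}}{\sin(\pi/r)}+\theta\log z+C(f)-\int_0^\infty x\psi(x)^2\Delta(rx)\,dx+o(1).
\]
\end{lemma}
\proof Put $k:=z^{1/r}$, $a:=r/2$ and $v:=\log(|\xi|^rf)$. The function $v$ is integrable, and its inverse Fourier transform is $\check v(x)=\psi(x)-a/x$ for $x>0$.

For the pure power $|\xi|^{-r}$ in place of $f$ one has $\psi_z(0)=k/\sin(\pi/r)$. Using $\log(1+e^u)=u+\log(1+e^{-u})$ and dominated convergence, we get
\[
\int_0^z\psi_u(0)\frac{du}u=\frac{rk}{\sin(\pi/r)}+I(f)\log z+\frac1{4\pi}\int_\sR\big(v^2-2rv\log|\xi|\big)d\xi+o(1).
\]
We have $\int_X^\infty x^{-1}\cos\xi x\,dx=-\gamma-\log|\xi X|+o(1)$ as $X\to0$. Together with Parseval's identity, this shows that the third term on the right-hand side equals $\fp\int_0^\infty\psi^2dx+\gamma rI(f)$.

To treat the second summand of $B$, put
\[
j(x):=\frac x\pi\int_0^\infty\log(1+\xi^{-r})\cos\xi x\,d\xi=\frac r\pi\int_0^\infty\frac{\sin\xi x}{\xi(1+\xi^r)}\,d\xi .
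\]
Then $j(x)=O(x)$ at $0$ and $j(x)=a+O(1/x)$ at $\infty$. So $\int_0^Yj^2dx/x=a^2\log Y+J+o(1)$ as $Y\to\infty$, with a constant $J$. Since $|\log(1+zf)-\log(1+z|\xi|^{-r})|\le|v|$, the difference $\psi_z(x)-j(kx)/x$ is uniformly bounded. Further, $x\psi_z\to x\psi$ in $L^2(0,\infty)$, because $(\log(1+zf))'\to(\log f)'$ in $L^2(\sR)$. We split the integral at $x=X$, and let first $z\to\infty$ and then $X\to0$. This gives
\[
\int_0^\infty x\psi_z^2\,dx=a^2\log k+J+\fp\int_0^\infty x\psi^2dx+o(1).
\]

It remains to compute $J$. For $-1<\re s<0$,
\[
\tilde j(s)=-\frac{A(s)}s,\qquad A(s):=\Gamma(1+s)\frac{\sin(\pi s/2)}{\sin(\pi s/r)}=a(1-\gamma s+O(s^2)).
\]
Parseval's identity on $\re s=-\varepsilon$ yields
\begin{align*}
J&=\lim_{\varepsilon\to0}\Big(\frac1{2\pi}\int_\sR\frac{|A(-\varepsilon+ix)|^2}{\varepsilon^2+x^2}dx-\frac{a^2}{2\varepsilon}\Big)
=\gamma a^2+\frac1\pi\int_0^\infty\frac{|A(ix)|^2-a^2}{x^2}dx\\
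&=\gamma a^2+\fp\int_0^\infty\frac{\tanh(\pi x/2)}{2x\sinh^2(\pi x/r)}dx .
\end{align*}
Collecting the terms and using $I(f)+a^2/2=r\theta$, we arrive at the assertion. \qed

We can now put these lemmas together.
\begin{theo}\label{t2}
Let $R$ be admissible. Then, with $\theta$ and $C(f)$ given by $(\ref{theta})$ and $(\ref{const})$,
\[
\log\det(I+zK)=\frac{z^{1/r}}{\sin(\pi/r)}+\theta\log z+C(f)+o(1)\quad\mbox{as } z\to+\infty .
\]
\end{theo}
\proof For $N\ge1$ put $a:=r/2+I(f)/N$ and $f_{[N]}(\xi):=N^{-r}f^a(\xi/N)$. Then $f_{[N]}\in\cF$, $\psi_{[N]}(x)=N\psi^a(Nx)$, and $I(f_{[N]})=I(f)$. A dilation of the variable $t$ gives $F(z;f_{[N]},r)=F(zN^{-r};f^a,r/N)$, and the same identity holds for $B$. By Lemma \ref{lslow}, for large $N$,
\[
F(z;f_{[N]},r)=B(z;f_{[N]},r)+O(1/N)\quad\mbox{uniformly in } z.
\]
Also, $\int x\psi_{[N]}^2\Delta(rx)dx=O(1/N)$. By Lemma \ref{lshift}, $F(z;f,r)-F(z;f_{[N]},r)$ tends to $C(f)-C(f_{[N]})$. So Lemma \ref{lB}, applied to $f_{[N]}$, shows that the upper limit of the modulus of the remainder in the assertion is $O(1/N)$. Now let $N\to\infty$. \qed

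\section{Small ball probabilities}\label{s4}
The random variable $\|X\|_{L^2}^2$ has the distribution of $\sum\lambda_n\xi_n^2$ with independent standard normal $\xi_n$. Put $\Omega(u):=-\frac12\log\det(I+2uK)$. We use the following saddle point theorem, which goes back to Sytaya; see \cite{Lif,DLL}. If $u=u(t)\to\infty$ as $t\to0$, and if $u(\Omega'(u)+t)/\sqrt{u^2\Omega''(u)}\to0$, then
\begin{equation}\label{saddle}
{\mathbb P}(\|X\|_{L^2}^2\le t)\sim\frac{e^{\Omega(u)+ut}}{\sqrt{2\pi u^2\Omega''(u)}}.
\end{equation}

\begin{theo}\label{t3}
Let $X$ be a centered Gaussian process with an admissible covariance. Put $\varsigma:=\sin(\pi/r)$ and $k:=(r\varsigma\,\varepsilon^2)^{-1/(r-1)}$. Then, as $\varepsilon\to0$,
\[
{\mathbb P}(\|X\|_{L^2}\le\varepsilon)\sim r\sqrt{\frac\varsigma{\pi(r-1)}}\;e^{-C(f)/2}\,k^{-(1+r\theta)/2}\exp\Big(-\frac{r-1}{2r\varsigma}\,k\Big).
\]
\end{theo}
\proof Take $t=\varepsilon^2$ and $2u=z=k^r$, so that $ut=k/(2r\varsigma)$. Theorem \ref{t1} and comparison of sums with integrals give
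\[
u\Omega'(u)=-\frac12\sum_n\frac{z\lambda_n}{1+z\lambda_n}=-\frac k{2r\varsigma}+O(1),\qquad
u^2\Omega''(u)=\frac12\sum_n\Big(\frac{z\lambda_n}{1+z\lambda_n}\Big)^2\sim\frac{(r-1)k}{2r^2\varsigma}.
\]
Thus (\ref{saddle}) applies, and Theorem \ref{t2} provides $\Omega(u)$ up to $o(1)$. \qed

For the standard fractional Brownian motion, whose covariance is $R_B/(2c_H)$, one replaces $\varepsilon$ by $\varepsilon\sqrt{2c_H}$ and inserts $\theta=(H-1/2)^2/r$ and the elementary function (\ref{psiB}) into (\ref{const}). The constant factor in the small ball asymptotics of \cite{CK1} is thereby expressed by a single integral.

As a check, let $H=1/2$. Then $\theta=0$ and $\psi(x)=e^{-x/2}/x$. The two summands under the integral in (\ref{const}) are $1/(2x\sinh x)$ and $1/(2x\sinh\pi x)$, and each has the finite part $-\frac12\log2$. So $C(f)=-\log2$, in agreement with $\det(I+zK)=\cosh\sqrt z$, and Theorem \ref{t3} reduces to the Cameron--Martin asymptotics $4\pi^{-1/2}\varepsilon\exp(-1/(8\varepsilon^2))$.

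\end{document}
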